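\documentclass[leqno,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convexity of the moment map via the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Paradan and Ressayre proved a convexity theorem for the moment image of an irreducible analytic subset, stable under a Borel subgroup, of the product of a representation and a compact K\"ahler manifold. We give a short, self-contained proof of their theorem. It needs neither a gradient flow nor a stratification: their place is taken by the minimum principle for plurisubharmonic functions, which we prove by a Taylor expansion.
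\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a connected complex reductive group, $V$ a finite dimensional $G$-module and $M$ a compact K\"ahler Hamiltonian $G$-manifold. Denote by $\Phi$ the moment map of $V\times M$, by $\tgot^*_{0,+}$ a closed Weyl chamber, and by $B$ the corresponding Borel subgroup. We are interested in the sets
$$
\Delta(X):=\Phi(X)\cap\tgot^*_{0,+},\qquad X\subset V\times M.
$$
A point $x$ determines a subset $C(x)$ of the chamber, formed by those $\mu$ for which the Kempf-Ness function of $x$, shifted by $\mu$, is bounded below. This set is convex because the shift is linear in $\mu$. The difficulty in proving that $\Delta(X)$ is convex is to find one point $x\in X$ that serves several values of $\mu$ at once.

Paradan and Ressayre \cite{PR25} find such a point by constructing the Hesselink-Kempf-Kirwan-Ness stratification of $V\times M$. This requires the gradient flow of $\|\Phi\|^2$, the \L ojasiewicz inequality, the Chen-Sun theorem on the asymptotics of the flow, the uniqueness of optimal destabilizing vectors, and Bia\l ynicki-Birula manifolds. This note starts from the observation that none of these is needed for convexity. The infimum of the shifted Kempf-Ness function is a quasi-plurisubharmonic function of $x$. Therefore, if it is finite at one point of an irreducible analytic set, it is finite almost everywhere on that set.

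The argument is divided as follows.

In Section~\ref{sec:psh}, we study plurisubharmonic functions on $G$ that are invariant under a maximal compact subgroup, and we prove the minimum principle. In Section~\ref{sec:KN}, we apply it to Kempf-Ness functions and we compare $C(x)$ with $\Phi(Bx)$.

In Section~\ref{sec:convexity}, we choose a point $x$ that serves a countable dense subset of $\Delta(X)$. Closedness and convexity then follow from a single chain of inclusions.

\bigskip

{\bf Theorem A.} \ {\em For every irreducible analytic subset $X$ of $V\times M$ that is stable under $B$, the set $\Delta(X)$ is closed and convex. Moreover, $\Delta(X)=\Delta(\overline{Bx})$ for almost every regular point $x$ of $X$.}

\bigskip

The first sentence is Theorem A of \cite{PR25}, with the same hypotheses: $X$ may be singular and non-compact, $\Phi$ need not be proper, and the K\"ahler class of $M$ is arbitrary. The second sentence comes with the proof; for compact integral K\"ahler manifolds it is due to Guillemin and Sjamaar \cite[Section~2]{GSj06}. We do not revisit the stratification itself, nor the algebraic refinements given by Theorems B and C of \cite{PR25}.

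%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The group $G$ is the complexification of a compact connected group $K$, and $\ggot=\kgot\oplus i\kgot$. We fix an embedding $K\subset SU(n)$, so that $G$ is closed in $SL_n(\C)$. Matrices, and in particular elements of $\kgot$, carry the Hilbert-Schmidt norm, and $\kgot^*$ carries the dual norm.

Let $\tgot_0$ be the Lie algebra of a maximal torus of $K$. We view $\tgot_0^*$ as the space of linear forms on $\kgot$ that vanish on $\tgot_0^\perp$. Let $U$ be the unipotent radical of $B$. For a dominant weight $\mu\in\tgot^*_{0,+}$, we denote by $v_\mu$ a highest weight vector of the simple module $V_\mu$, of length $1$ for a $K$-invariant Hermitian norm. Thus $U$ fixes $v_\mu$, and $\xi v_\mu=i\langle\mu,\xi\rangle v_\mu$ for $\xi\in\tgot_0$.

A {\em K\"ahler Hamiltonian $G$-manifold} is a complex manifold $(N,J)$ with a holomorphic $G$-action, a $K$-invariant K\"ahler form $\Omega$, and a $K$-equivariant map $\Phi:N\to\kgot^*$ such that
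$$
d\langle\Phi,\xi\rangle=\iota(\xi_N)\Omega,\qquad \xi\in\kgot.
$$
Here $\xi_N$ is the vector field generated by $\xi$. The Riemannian metric is $\Omega(\cdot,J\cdot)$. The module $V$ carries a $K$-invariant Hermitian product, and on $V\times M$ we have $\Phi(v,m)=\Phi_V(v)+\Phi_M(m)$, where $\langle\Phi_V(v),\xi\rangle=\frac i2\langle\xi v,v\rangle_V$. Analytic subsets are closed by definition.

We write $\Dbb$ for the unit disc, $d^cf=-df\circ J$, and ``psh'' for plurisubharmonic. The constant $-\infty$ counts as psh. A function is {\em quasi-psh} if it is locally the sum of a psh function and a smooth one. Both classes are stable under holomorphic pull-back.

Besides the Cartan and Iwasawa decompositions, we use three textbook facts.

\begin{itemize}
\item[(F1)] A decreasing limit of psh functions is psh. On a connected complex manifold, a quasi-psh function is either identically $-\infty$ or finite almost everywhere \cite[Sections~3.2 and~4.1]{Hor94}.

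\item[(F2)] The regular locus $X_{reg}$ of an irreducible analytic set $X$ is a connected complex manifold \cite[Chapter~9]{GR84}. For every $y\in X$ there is\footnote{This is the curve selection lemma. If $y$ is regular, take $\gamma$ constant. Otherwise, local parametrization gives a finite surjection $\pi:Y\to(\C^d,0)$ from an irreducible component $Y$ of the germ $(X,y)$. Choose a line $L$ through $0$ that is not contained in the proper analytic germ $\pi(Y\cap X_{sing})$, and normalize a branch of the curve $\pi^{-1}(L)$.} a holomorphic map $\gamma:\Dbb\to X$ with $\gamma(0)=y$ and $\gamma(\Dbb-\{0\})\subset X_{reg}$.

\item[(F3)] If $w\in V$ and $0\notin\overline{Gw}$, then some homogeneous $G$-invariant polynomial of positive degree does not vanish at $w$ \cite[Chapter~1, \S2]{MFK94}. (An orbit has the same closure in the usual and the Zariski topologies.)
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
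\section{Invariant plurisubharmonic functions}\label{sec:psh}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Critical points}

Let $\Pcal$ be the convex cone of smooth psh functions $f:G\to\R$ such that $f(kg)=f(g)$ for all $k\in K$. An example is $\rho(g):=\|g\|^2$. For any smooth left $K$-invariant function $f$, we define $Df:G\to\kgot^*$ by
$$
\langle Df(g),\xi\rangle=\frac{d}{dt}\Big|_{t=0}f(e^{it\xi}g).
$$
The zeros of $Df$ are the critical points of $f$.

\begin{lemma}\label{lem:P}
Let $f\in\Pcal$.
\begin{enumerate}
\item The functions $t\mapsto f(e^{it\xi}g)$, for $\xi\in\kgot$ and $g\in G$, are convex. Every critical point of $f$ is a global minimum.
\item For every $\eps>0$, the function $f+\eps\rho$ attains its infimum.
\item If $f$ is bounded below, then $\inf_G\|Df\|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z\mapsto f(e^{iz\xi}g)$ is subharmonic on $\C$ and does not depend on $\mathrm{Im}\,z$, so it is convex on $\R$. Hence
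\begin{equation}\label{eq:convex}
f(ke^{i\xi}g)\geq f(g)+\langle Df(g),\xi\rangle,\qquad k\in K,\ \xi\in\kgot.
\end{equation}
Since $G=Ke^{i\kgot}g$, this proves (i).

The Hermitian matrix $i\xi$ has trace zero, so its largest eigenvalue is at least $c\|\xi\|$, where $c>0$ depends only on $n$. Thus $\rho(ke^{i\xi})\geq e^{2c\|\xi\|}$. By (\ref{eq:convex}) with $g=e$, the function $f+\eps\rho$ tends to $+\infty$ at infinity, and (ii) follows.

If $f$ is bounded below, then $f+\eps\log\rho$ also tends to $+\infty$ at infinity. At a minimum $g$ of this function,
$$
|\langle Df(g),\xi\rangle|=2\eps\,\frac{|\mathrm{tr}(g^*\xi g)|}{\|g\|^2}\leq 2\eps\|\xi\|,\qquad\xi\in\kgot.
$$
Letting $\eps\to0$ gives (iii).
\end{proof}

The last point is a simple case of Ekeland's variational principle \cite{Eke74}.

\subsection{The minimum principle}

The next result goes back to Kiselman \cite{Kis78} for tori, and to Chafi \cite{Cha83} and Loeb \cite{Loe85} for non-abelian groups. Heinzner \cite{Hei98} interprets it through symplectic reduction. The reduction to strictly psh exhaustions, which opens the proof, is also used in \cite{Lem24}.

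\begin{proposition}\label{prop:minimum}
Let $W$ be a complex manifold, and let $F:W\times G\to\R$ be a smooth psh function such that $F(z,kg)=F(z,g)$ for all $k\in K$. Then $u(z):=\inf_{g\in G}F(z,g)$ is psh on $W$.
\end{proposition}

\begin{proof}
The function $u$ is upper semicontinuous, so it is enough to treat $W=\Dbb$. Put $F_\eps=F+\eps\rho$ and $u_\eps(z)=\min_gF_\eps(z,g)$; the minimum exists by Lemma~\ref{lem:P}(ii). As $\eps$ decreases to $0$, $u_\eps$ decreases to $u$. By (F1), it suffices to show that $u_\eps$ is smooth with nonnegative Laplacian. We check this at an arbitrary point, which we take as the origin of the coordinate $z$.

Let $g_0$ minimize $F_\eps(0,\cdot)$, and set $h(z,\xi)=F_\eps(z,e^{i\xi}g_0)$ for $\xi\in\kgot$. The critical point $\xi=0$ of $h(0,\cdot)$ is nondegenerate, since by Lemma~\ref{lem:P}(i)
$$
\frac{d^2}{dt^2}\Big|_{t=0}h(0,t\xi)\ \geq\ \eps\,\frac{d^2}{dt^2}\Big|_{t=0}\|e^{it\xi}g_0\|^2=4\eps\|\xi g_0\|^2.
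$$
The implicit function theorem gives a smooth family $\xi(z)$ of critical points of $h(z,\cdot)$, defined near $z=0$, with $\xi(0)=0$. By the Cartan decomposition, $e^{i\xi(z)}g_0$ is a critical point of $F_\eps(z,\cdot)$, hence a global minimum. So $u_\eps(z)=h(z,\xi(z))$ is smooth near $0$.

We now replace this family of minima by a holomorphic family that agrees with it to first order, modulo $K$. Let $\mathrm{Im}:\ggot\to\kgot$ be the map $\xi_1+i\xi_2\mapsto\xi_2$. Every $\R$-linear map $\C\to\kgot$ has the form $z\mapsto\mathrm{Im}(za)$ with $a\in\ggot$. We may therefore write $\xi(z)=\mathrm{Im}(za)+O(|z|^2)$. In the Cartan decomposition $e^{za}=k(z)e^{i\eta(z)}$, we also have $\eta(z)=\mathrm{Im}(za)+O(|z|^2)$. Thus $\eta(z)-\xi(z)=O(|z|^2)$. Since $\xi(z)$ is a critical point of $h(z,\cdot)$, Taylor's formula gives
$$
F_\eps(z,e^{za}g_0)=h(z,\eta(z))=u_\eps(z)+O(|z|^4).
$$
The left-hand side is subharmonic, being the restriction of a psh function to a holomorphic curve. Hence the Laplacian of $u_\eps$ at $0$ is nonnegative.
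\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kempf-Ness functions}\label{sec:KN}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $(N,\Omega,\Phi)$ is an arbitrary K\"ahler Hamiltonian $G$-manifold.

\subsection{The Kempf-Ness function as a potential}

The function below is Mundet i Riera's K\"ahler version \cite{Mun00} of the function of Kempf and Ness \cite{KN79}. Our convention differs from that of \cite{PR25} by $g\mapsto g^{-1}$. It is well known that this function is a potential for $g^*\Omega-\Omega$ when $g$ is fixed (see for instance \cite[Section~2]{Lem24}). We need the same property in both variables.

\begin{proposition}\label{prop:KN}
\begin{enumerate}
\item There is a smooth function $(x,g)\mapsto\Psi_x(g)$ on $N\times G$ such that
$$
\Psi_x(e)=0,\qquad\Psi_x(kg)=\Psi_x(g)\quad(k\in K),\qquad D\Psi_x(g)=\Phi(gx).
$$
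\item If $\Omega=dd^c\varphi$ on an open set $W\subset N$, then $F(x,g):=\varphi(x)+\Psi_x(g)$ is psh on $W\times G$. In particular, $\Psi_x\in\Pcal$ for all $x\in N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ act on itself, and on the second factor of $W\times G$, by left multiplication. Denote by $\hat\xi$ the vector field generated by $\xi\in\kgot$.

Define a $1$-form $\alpha_x$ on $G$ by $\alpha_x(\hat\xi)=0$ and $\alpha_x(J\hat\xi)|_g=\langle\Phi(gx),\xi\rangle$. It is $K$-invariant because $\Phi$ is equivariant, so it comes from $K\backslash G\simeq\kgot$. The bracket $[J\hat\xi,J\hat\eta]$ is tangent to the $K$-orbits, hence
$$
d\alpha_x(J\hat\xi,J\hat\eta)|_g=\big(\Omega(\eta_N,J\xi_N)-\Omega(\xi_N,J\eta_N)\big)(gx)=0
$$
by the symmetry of the metric. So $\alpha_x$ has a unique $K$-invariant primitive $\Psi_x$ that vanishes at $e$. The formula $\Psi_x(ke^{i\xi})=\int_0^1\langle\Phi(e^{it\xi}x),\xi\rangle\,dt$ shows that it is smooth in $(x,g)$. This proves (i).

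For (ii), consider the equivariant holomorphic map $A:W\times G\to N$, $A(x,g)=gx$. Since $A^*\Omega\geq0$, it suffices to show that the closed $(1,1)$-form $\sigma:=dd^cF-A^*\Omega$ is zero. The form $d^cF$ is $K$-invariant, and $d^cF(\hat\xi)=-A^*\langle\Phi,\xi\rangle$. Cartan's formula gives
$$
\iota(\hat\xi)\,dd^cF=A^*d\langle\Phi,\xi\rangle=\iota(\hat\xi)A^*\Omega.
$$
Thus $\iota(\hat\xi)\sigma=0$, and also $\iota(J\hat\xi)\sigma=0$ because $\sigma$ has type $(1,1)$. As $\sigma$ is closed and $G$ is connected, $\sigma$ is the pull-back of a form on $W$. That form is the restriction of $\sigma$ to $W\times\{e\}$, namely $dd^c\varphi-\Omega=0$.
\end{proof}

\subsection{Shifting trick}

The Iwasawa decomposition defines a smooth map $H:G\to\tgot_0$ by the condition $g\in Ke^{-iH(g)}U$. For $\mu\in\tgot_0^*$, we set $\Theta_\mu(g):=\langle\mu,H(g)\rangle$.

\begin{lemma}\label{lem:shift}
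If $\mu\in\tgot^*_{0,+}$, then $\Theta_\mu\in\Pcal$, and $D\Theta_\mu(b)=-\mu$ for all $b\in B$.
\end{lemma}

\begin{proof}
Every point of the chamber is a combination of dominant weights with nonnegative real coefficients. By linearity, we may assume that $\mu$ is a dominant weight. Then $\Theta_\mu(g)=\log\|gv_\mu\|$, which belongs to $\Pcal$. Since $bv_\mu$ is a multiple of $v_\mu$, we get $\langle D\Theta_\mu(b),\xi\rangle=\langle i\xi v_\mu,v_\mu\rangle$. This equals $-\langle\mu,\xi\rangle$ when $\xi\in\tgot_0$. It vanishes when $\xi\in\tgot_0^\perp$, because such a $\xi$ is a sum of root vectors and distinct weight spaces are orthogonal.
\end{proof}

\begin{definition}
For $x\in N$ and $\mu\in\tgot^*_{0,+}$, we set
$$
u_\mu(x):=\inf_G\,(\Psi_x+\Theta_\mu),\qquad C(x):=\{\mu\in\tgot^*_{0,+}\,:\,u_\mu(x)>-\infty\}.
$$
\end{definition}

Up to sign, $\mu\mapsto u_\mu(x)$ is a Legendre transform of $\Psi_x$, and $C(x)$ is its domain. Hirai \cite{Hir22} develops this point of view for convex functions on symmetric spaces.

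\begin{proposition}\label{prop:C}
Let $x\in N$ and $\mu\in\tgot^*_{0,+}$.
\begin{enumerate}
\item The set $C(x)$ is convex.
\item If $\Phi(x)=\mu$, then $u_\mu(x)=0$.
\item If $\mu\in C(x)$, then $\mu\in\overline{\Phi(Bx)}$.
\item The function $u_\mu$ is quasi-psh on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Point (i) holds because $\Psi_x+\Theta_\mu$ is affine in $\mu$.

By Proposition~\ref{prop:KN} and Lemma~\ref{lem:shift}, the function $f=\Psi_x+\Theta_\mu$ belongs to $\Pcal$, and
$$
Df(b)=\Phi(bx)-\mu,\qquad b\in B.
$$
If $\Phi(x)=\mu$, then $e$ is a critical point of $f$, so $\inf f=f(e)=0$ by Lemma~\ref{lem:P}(i). This is (ii). Next, $\|Df\|$ is left $K$-invariant and $G=KB$. If $f$ is bounded below, Lemma~\ref{lem:P}(iii) therefore gives $\inf_{b\in B}\|\Phi(bx)-\mu\|=0$. This is (iii).

Finally, let $\varphi$ be a potential for $\Omega$ on an open set $W$. The function $\varphi(x)+\Psi_x(g)+\Theta_\mu(g)$ is smooth, psh and $K$-invariant on $W\times G$. By Proposition~\ref{prop:minimum}, $\varphi+u_\mu$ is psh on $W$.
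\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convexity of the moment image}\label{sec:convexity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now return to $N=V\times M$ with $M$ compact. We prove Theorem A together with the statement on asymptotic cones that accompanies it in \cite[Theorem~5.1]{PR25}. The asymptotic cone of a set $E\subset\tgot_0^*$ consists of the limits of the convergent sequences $t_j\mu_j$, where $\mu_j\in E$, $t_j>0$ and $t_j\to0$.

\begin{theorem}\label{th:convexity}
\begin{enumerate}
\item Let $X\subset V\times M$ be an irreducible analytic subset, stable under $B$. For almost every $x\in X_{reg}$,
$$
\Delta(X)=\Delta(\overline{Bx})=\overline{C(x)}.
$$
In particular, $\Delta(X)$ is closed and convex.
\item The set $\Delta(V)$ is a closed convex cone,\footnote{Sjamaar \cite[Section~4]{Sja98} showed that it is generated by finitely many dominant weights, hence rational. We do not use this.} and it is the asymptotic cone of $\Delta(V\times M)$.
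\end{enumerate}
\end{theorem}

The first convexity theorems for the moment map concern compact Hamiltonian manifolds. They are due to Atiyah \cite{Ati82} and Guillemin-Sternberg \cite{GS82} for tori, and to Kirwan \cite{Kir84} in general. Brion \cite{Br87} treated projective $G$-varieties and Sjamaar \cite{Sja98} affine ones. Heinzner and Huckleberry \cite{HH96} dealt with non-compact K\"ahler $G$-spaces, under a regularity assumption on the action. Subsets that are only $B$-stable were studied by Guillemin and Sjamaar \cite{GSj06} in the compact integral case, and by Paradan and Ressayre \cite{PR25} in the present setting. For tori, short proofs based on Kempf-Ness functions can be found in \cite{BG18}.

We borrow from \cite{HH96} and \cite{PR25} the idea of combining a common semistable point with the linearity of the shift. Our contribution is to obtain this point from the minimum principle, and to deduce closedness from the same point.

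\subsection{Properness along an orbit}

The following lemma is a consequence of \cite[Lemma~4.10]{Sja98}. We include the short argument.

\begin{lemma}\label{lem:proper}
For every $x\in V\times M$, we have $\overline{\Phi(Bx)}\subset\Phi(\overline{Bx})$.
\end{lemma}

\begin{proof}
Write $x=(v,m)$, and let $b_j\in B$ be such that $\Phi(b_jx)$ converges. It suffices to extract a convergent subsequence from $(b_jx)$. Since $M$ is compact, $\Phi_V(b_jv)$ is bounded, and we only have to show that $(b_jv)$ is bounded.

If it is not, we may assume that $\|b_jv\|\to\infty$ and that $b_jv/\|b_jv\|$ tends to a unit vector $w$. As $\Phi_V$ is homogeneous of degree two, $\Phi_V(w)=0$. This means that $e$ is a critical point of the function $g\mapsto\|gw\|^2$, which belongs to $\Pcal$. By Lemma~\ref{lem:P}(i), $\|gw\|\geq1$ for all $g\in G$. By (F3), there is a homogeneous invariant polynomial $P$ of degree $d>0$ with $P(w)\neq0$. But $P(w)=\lim_jP(v)/\|b_jv\|^d=0$, a contradiction.
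\end{proof}

\subsection{Proof of Theorem~\ref{th:convexity}}

\subsubsection{$\Delta(X)$ is closed and convex}

Let $\mu\in\Delta(X)$. We first show that $u_\mu$ is finite almost everywhere on $X_{reg}$. Choose $y\in X$ with $\Phi(y)=\mu$, and a disc $\gamma:\Dbb\to X$ centered at $y$ as in (F2). By points (ii) and (iv) of Proposition~\ref{prop:C}, the function $u_\mu\circ\gamma$ is quasi-psh and finite at $0$. By (F1), it is finite at some $z\neq0$, so $u_\mu$ is finite at the point $\gamma(z)$ of $X_{reg}$. As $X_{reg}$ is connected, the claim follows from (F1) again.

Now let $S$ be a countable dense subset of $\Delta(X)$. A countable union of null sets is null, so $S\subset C(x)$ for almost every $x\in X_{reg}$. For such an $x$,
$$
\Delta(X)\ \subset\ \overline{S}\ \subset\ \overline{C(x)}\ \stackrel{(a)}{\subset}\ \overline{\Phi(Bx)}\cap\tgot^*_{0,+}\ \stackrel{(b)}{\subset}\ \Delta(\overline{Bx})\ \stackrel{(c)}{\subset}\ \Delta(X).
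$$
Here $(a)$ is Proposition~\ref{prop:C}(iii), $(b)$ is Lemma~\ref{lem:proper}, and $(c)$ holds because $X$ is closed and $B$-stable. All these sets are therefore equal. Since $\overline{C(x)}$ is closed, and convex by Proposition~\ref{prop:C}(i), the first point is proved, and so is Theorem A. \qed

\begin{remark}
The special form of $V\times M$ enters only through Lemma~\ref{lem:proper}. Hence Theorem A holds in every K\"ahler Hamiltonian $G$-manifold whose moment map is proper on the closure of each $G$-orbit.
\end{remark}

\subsubsection{The asymptotic cone}

The set $\Delta(V)$ is a cone because $\Phi_V$ is homogeneous. It is closed and convex by the first point, applied with $M$ reduced to a point. So it is its own asymptotic cone.

Let $q:\kgot^*\to\tgot^*_{0,+}$ send $\nu$ to the point where $K\nu$ meets the chamber. This map is $1$-Lipschitz, by the classical inequality $\|k\mu-\mu'\|\geq\|\mu-\mu'\|$ for $k\in K$ and $\mu,\mu'\in\tgot^*_{0,+}$. Hence
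$$
\|q(\Phi(v,m))-q(\Phi_V(v))\|\leq\max_M\|\Phi_M\|,\qquad (v,m)\in V\times M.
$$
The sets $\Delta(V\times M)=q(\Phi(V\times M))$ and $\Delta(V)=q(\Phi_V(V))$ are thus at finite Hausdorff distance, so they have the same asymptotic cone. \qed

\end{document}
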